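\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathbb E}
\newcommand{\Ind}{\mathbb I}
\newcommand{\ev}{\mathcal E}
\newcommand{\eig}{\mathrm{eig}_1}
\newcommand{\toP}{\stackrel{\bar P}{\longrightarrow}}

\begin{document}

\begin{center}
{\large\bf JOINT BAYESIAN VARIABLE AND DAG SELECTION\\
AT THE MINIMAX SAMPLE SIZE FOR REGRESSION MODELS\\
WITH NETWORK-STRUCTURED COVARIATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
We study the simultaneous recovery of the active variables in a linear regression and of the Gaussian directed acyclic graph (DAG) that governs its $p$ covariates. Cao and Lee proved posterior consistency for this problem under a Markov random field prior with a vanishing interaction parameter, and under conditions that do not improve when the active variables are connected. We determine what the network is worth. Suppose that at most $k$ coefficients are nonzero, that each has magnitude at least $\rho$, and that they form connected clusters of at least $m$ vertices in a DAG of degree at most $\Delta$ and edge strength at least $s$. Up to constants, the minimax sample size for joint selection is
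\[
\frac{\log p}{s^2}+k+\frac{\log k}{\rho^2}+\frac{k\{\log\Delta+m^{-1}\log(ep/k)\}}{\log(1+k\rho^2)} .
\]
A posterior based on rooted forests attains it without knowing the graph, the noise variance or any of $k,m,\Delta,\rho,s$. We also prove consistency of the posterior of Cao and Lee under weaker conditions, which are optimal for unstructured sparse supports, and show that no tuning of their prior attains the network rate in general.
\end{quotation}

\section{Introduction}

Selecting $k$ relevant predictors out of $p$ is costly when nothing is known about their positions. With a Gaussian design, unit noise variance and bounded signal-to-noise ratio, coefficients of size $\rho$ can be located only if $n\rho^2$ is at least of order $\log p$, and the sample size $n$ must be at least of order $k\log(p/k)$. See \citet{W09}, \citet{WWR10} and, for general covariances, \citet{GA25}. Selection consistency of Bayesian procedures has been studied by \citet{NH14} and \citet{YWJ16}, among others.

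A second selection problem concerns the dependence among the predictors. Given an ordering of the variables, a Gaussian directed acyclic graph (DAG) model is a zero pattern in the Cholesky factor of the precision matrix. \citet{CKG19} proved graph selection consistency under DAG-Wishart priors. \citet{LLL19} reached the optimal edge strength $\sqrt{\log p/n}$ with an empirical prior and a fractional likelihood, and \citet{ZC23} treated unknown orderings.

In genomic applications the two problems are linked, because relevant genes tend to lie on common pathways. When the graph is known, \citet{LZ10} encode this belief in a Markov random field (MRF) prior. For estimation in Euclidean norm, a known graph is provably useful. A support with $g$ connected components in a graph of degree $\Delta$ needs about $k\log\Delta+g\log(p/g)$ observations \citep{HZM11,HIS15}, and \citet{BH18} give lower bounds that match up to a logarithmic factor. For exact selection, weaker signal conditions have been obtained when the predictors come with a known partition into blocks \citep{LLZY25,RRZ25}.

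When the graph is unknown, \citet{PSV16} proposed to learn it together with the regression. The theory for this approach is due to \citet{CL21}, whose work is our starting point. They combine DAG-Wishart, spike and slab, and MRF priors, and prove that the posterior probability of the true support and true DAG tends to one. Writing $d$ for the maximal number of parents and $s$ for the smallest edge weight, their conditions include
\begin{equation}\label{old}
n\gg (d^2+k^2)\log p,\qquad ns^2\gg d\log p,\qquad n\rho^2\gg\log n\,\log p ,
\end{equation}
and an interaction parameter $b=o\{(\log n)^2\log p/n^2\}$. The probit extension of \citet{CL22} also has $b\to0$. Conditions \eqref{old} are stronger than those needed by methods that ignore the network, so they leave open how much joint modeling can gain.

In this paper we answer that question up to constants. We first replace \eqref{old}, for the same posterior, by
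\[
ns^2\ge C\log p,\qquad n\ge Ck,\qquad n\log(1+k\rho^2)\ge Ck\log p ,
\]
and allow $b$ to grow with $p$ (Theorems \ref{thm:dag} and \ref{thm:mrf}). Our main result is that the expression in the abstract is the minimax sample size, at every signal-to-noise ratio, and that one prior attains it adaptively (Theorems \ref{thm:main} and \ref{thm:lower}). For instance, with bounded degree and clusters of size at least $\log p$, the requirement on the regression becomes $n\ge Ck$ and $n\rho^2\ge C\log k$. The dimension then enters only through the cost of learning the DAG. Finally, we show that the MRF prior gains from the network in a special case, but gains nothing in order on a simple path, however it is tuned (Theorem \ref{thm:b}).

Section \ref{sec:prelim} reviews DAG models and DAG-Wishart distributions, and Section \ref{sec:model} describes the two priors. The results are stated in Section \ref{sec:results} and discussed in Section \ref{sec:disc}. All proofs are in the Supplementary Material that follows.

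\section{Preliminaries}\label{sec:prelim}

We write $\eig(M)$ for the smallest eigenvalue of a symmetric matrix $M$, and $\|\cdot\|$ for the Euclidean norm. A binary vector $\gamma\in\{0,1\}^p$ is identified with a subset of $\{1,\dots,p\}$.

\subsection{Gaussian DAG models}

As in \citet{CL21}, the ordering is known and edges point from larger to smaller vertices. Let $pa_j(\D)$ be the parent set of $j$ in the DAG $\D$, and let $\nu_j(\D)$ be its size. Write a precision matrix as $\Omega=LD^{-1}L^T$, with $L$ unit lower triangular and $D$ diagonal. The law $N_p(0,\Omega^{-1})$ belongs to the model of $\D$ when $L_{ij}=0$ for all $i>j$ outside $pa_j(\D)$. Equivalently, $x_j$ equals $-\sum_{i\in pa_j(\D)}L_{ij}x_i$ plus a $N(0,D_{jj})$ error independent of $x_{j+1},\dots,x_p$.

The letter $G$ denotes both the undirected skeleton of $\D$ and its adjacency matrix. Degrees refer to $G$. The \emph{components} of a set $\gamma$ are the connected components of the subgraph that it induces in $G$.

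\subsection{DAG-Wishart distribution}

The DAG-Wishart prior of \citet{BLMR16} has density proportional to
\[
\exp\{-\tfrac12\mathrm{tr}(LD^{-1}L^TU)\}\prod_{j}D_{jj}^{-\alpha_j(\D)/2}
\]
on the pairs $(D,L)$ compatible with $\D$. We take $\alpha_j(\D)=\nu_j(\D)+\alpha_0$ with a constant $\alpha_0>2$. Let $X$ be the $n\times p$ data matrix and $\tilde U=U+X^TX$. By conjugacy, the marginal likelihood of $\D$ is proportional to $\prod_j\varphi_j(pa_j(\D))$, where
\begin{equation}\label{node}
\varphi_j(T)=\Big(\frac{\det U_{TT}}{\det\tilde U_{TT}}\Big)^{1/2}\frac{U_{jj|T}^{\,\alpha_0/2-1}}{\tilde U_{jj|T}^{\,(n+\alpha_0)/2-1}},\qquad U_{jj|T}=U_{jj}-U_{jT}U_{TT}^{-1}U_{Tj},
\end{equation}
and $\tilde U_{jj|T}$ is defined in the same way.

\section{Model Specification}\label{sec:model}

Given $\D$, the rows of $X$ are independent $N_p(0,(LD^{-1}L^T)^{-1})$ vectors, and $(D,L)$ has the DAG-Wishart prior. The response and the graph follow
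\begin{gather}
Y\mid X,\gamma,\beta_\gamma,\sigma\sim N_n(X_\gamma\beta_\gamma,\sigma^2I_n),\\
\pi(\D)\propto\prod_j\{q/(1-q)\}^{\nu_j(\D)}\,\Ind\{\nu_j(\D)<R\}.
\end{gather}
The variance $\sigma^2$ is either known or has an inverse-gamma prior with fixed parameters $(a_0,b_0)$. We consider two priors on the regression. The first is the \emph{MRF prior} used by \citet{CL21},
\begin{equation}\label{mrf}
\beta_\gamma\mid\gamma,\sigma\sim N(0,\tau^2\sigma^2I),\qquad \pi(\gamma\mid\D)\propto\exp(-a|\gamma|+b\gamma^TG\gamma)\,\Ind\{|\gamma|<R\}.
\end{equation}

The second is built from rooted forests. A \emph{rooted forest} $F$ in $G$ is an acyclic subgraph, not necessarily spanning and possibly empty, with one root in each tree. Let $V(F)$ be its vertex set, $|F|=|V(F)|$, and $r(F)$ the number of roots. For a non-root vertex $j$, let $j^-$ be its neighbor on the path to its root. Define
\begin{equation}\label{weights}
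v_G(F)=8^{-|F|}\,\frac{r(F)!}{p^{r(F)}}\prod_{j\text{ non-root}}\frac1{\deg_G(j^-)},\qquad
w_G(\gamma)=\sum_{F:\,V(F)\supset\gamma}v_G(F)\binom{|F|}{|\gamma|}^{-1}.
\end{equation}
Thus $w_G(\gamma)$ is the weight of obtaining $\gamma$ by growing a forest and then sampling $|\gamma|$ of its vertices uniformly. Put $\kappa_j^2=K_1\log(j\log p)/n$ for $j\ge1$ and $\kappa_0=0$, where $K_1$ is a constant. The \emph{forest prior} is
\begin{equation}\label{forest}
\pi(\gamma,\beta_\gamma\mid\D,\sigma)\propto(n\tau^2)^{|\gamma|/2}\,w_G(\gamma)^2\,N(\beta_\gamma;0,\tau^2\sigma^2I)\,
\Ind\Big\{|\gamma|<R,\ \min_{j\in\gamma}|\beta_j|\ge\kappa_{|\gamma|}\sigma\Big\}.
\end{equation}
It is proper, and its normalizing constant does not depend on $\sigma$.

\begin{remark}
Charging about $\log p$ for each tree and $\log\Delta$ for each further vertex is the graph coding idea of \citet{HZM11}. The sampling step in \eqref{weights} is what makes it suitable for exact selection. The forest may pass through inactive vertices, so the prior gives no large reward for including a null variable that joins two active clusters. The factor $(n\tau^2)^{|\gamma|/2}$ cancels the dimension penalty of the Gaussian slab. False inclusions are controlled instead by the truncation, which makes the slab nonlocal in the sense of \citet{JR12}.
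\end{remark}

The next lemma contains all the properties of $w_G$ that we use.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item[(i)] For every set $I$ and every $\ell\ge0$,
\[
\sum_{B\subset I^c,\ |B|=\ell}w_G(I\cup B)\le\binom{|I|+\ell}{\ell}w_G(I).
\]
\item[(ii)] Let all degrees be at most $\Delta\ge1$. Let $S$ have $g$ components, and let a nonempty $A\subset S$ contain exactly $g_A$ of them entirely. With $H=|S|\log(16\Delta)+g\log(ep/g)$,
\[
\frac{w_G(S\setminus A)}{w_G(S)}\le2\Big(\frac{64e\Delta H}{|S|}\Big)^{|A|}\Big(\frac{ep}{g_A}\Big)^{g_A},
\]
where the last factor is one if $g_A=0$.
\item[(iii)] Adding an edge to $G$ multiplies $w_G(\gamma)$ by a factor between $e^{-2}$ and $3p$.
\end{enumerate}
\end{lemma}

Under both priors, the law of $(\beta_\gamma,\sigma)$ given $\gamma$ does not involve $\D$. Writing $f_\gamma(Y\mid X)$ for the resulting marginal likelihood, we have
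\begin{equation}\label{post}
\pi(\gamma,\D\mid Y,X)\propto\pi(\gamma\mid\D)\,f_\gamma(Y\mid X)\,\pi(\D)\prod_j\varphi_j(pa_j(\D)).
\end{equation}
The normalizing constant of $\pi(\gamma\mid\D)$ depends on $\D$. Our proofs apply whether or not it is retained in \eqref{post}.

\section{Joint Selection Consistency}\label{sec:results}

Under the true law $\bar P$, the rows of $X$ are independent $N_p(0,\Sigma_0)$ vectors and $Y=X\beta_0+\epsilon$, with independent noise $\epsilon\sim N_n(0,I_n)$. Any other fixed noise variance reduces to this case by rescaling $Y$, which only changes $b_0$. Let $\Sigma_0^{-1}=L_0D_0^{-1}L_0^T$, let $\D_0$ be the DAG given by the support of $L_0$, and let $G_0$ be its skeleton. Let $\gamma_0$ be the support of $\beta_0$, and let $d=\max_j\nu_j(\D_0)$. The numbers $k$, $\Delta$, $\rho$ and $s\le1$ are such that:
\begin{itemize}
\item $|\gamma_0|\le k\le p$, and $|\beta_{0j}|\ge\rho$ for all $j\in\gamma_0$;
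\item all degrees in $G_0$ are at most $\Delta$, and all nonzero off-diagonal entries of $L_0$ have magnitude at least $s$.
\end{itemize}
All these quantities may vary with $n$, and limits are taken as $n\to\infty$.

The constants $\epsilon_0\in(0,1/4]$ and $K\ge7$ are fixed. The constant $c_0$ is sufficiently small, and then $K_1$ and $C_0$ are sufficiently large, in that order. They depend only on $\epsilon_0,K,\alpha_0,a_0,b_0$ and the exponents $\alpha_1,\alpha_2$ below. Unless stated otherwise, each result holds for both known and unknown $\sigma^2$.

\begin{assumption}\label{a1}
$n\le p^K$, $\eig(\Sigma_0)\ge\epsilon_0$ and $\max_j(\Sigma_0)_{jj}\le\epsilon_0^{-1}$.
\end{assumption}
\noindent
No bound on the largest eigenvalue of $\Sigma_0$ is required. Since $(D_0)_{jj}$ is a conditional variance, it lies in $[\epsilon_0,\epsilon_0^{-1}]$. Also $\epsilon_0\sum_{i>j}(L_0)_{ij}^2\le(\Sigma_0)_{jj}$ and $\sum_j(L_0)_{ij}^2/(D_0)_{jj}=(\Sigma_0^{-1})_{ii}\le\epsilon_0^{-1}$. Hence every row and column of $L_0-I$ has squared norm at most $\epsilon_0^{-2}$, and
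\begin{equation}\label{deg}
\text{every vertex of }G_0\text{ has degree at most }2/(\epsilon_0s)^2 .
\end{equation}

\begin{assumption}\label{a2}
$ns^2\ge C_0\log p$.
\end{assumption}
\noindent
This is the beta-min order of \citet{LLL19}. By \eqref{deg} it already forces $d\log p$ to be a small multiple of $n$, so no separate sparsity condition on the DAG is needed.

\begin{assumption}\label{a3}
$\max(d,|\gamma_0|)<R\le c_0n$, $\tau\ge1$ and $\|\beta_0\|^2\le c_0n\tau^2$.
\end{assumption}
\noindent
Models of size proportional to $n$ are allowed. The last inequality only asks the slab not to be far narrower than the signal.

\begin{assumption}\label{a4}
The eigenvalues of $U$ lie in $[K^{-1},K]$.
\end{assumption}
\noindent
This is the usual condition on the DAG-Wishart scale matrix.

\subsection{Selection consistency of $\D$}

We first show that a strong link between $\gamma$ and $\D$ does not harm graph selection.

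\begin{theorem}\label{thm:dag}
Let Assumptions \ref{a1}--\ref{a4} hold. Suppose that, for some $\lambda\ge1$ and every $\gamma$, adding or deleting one edge multiplies $\pi(\gamma\mid\D)$ by at most $\lambda$. If $p^{-K}\le q\le p^{-\alpha_1}/\lambda$ for a fixed $\alpha_1>2$, then $\pi(\D_0\mid Y,X)\toP1$.
\end{theorem}

For the MRF prior with $b\ge0$, a new edge multiplies both the weight of $\gamma$ and the normalizing constant by factors in $[1,e^{2b}]$, so $\lambda=e^{2b}$. For the forest prior, Lemma \ref{lem:w}(iii) gives $\lambda=9e^4p^2$ in the same way.

\subsection{Strong selection consistency under the MRF prior}

\begin{theorem}\label{thm:mrf}
Let Assumptions \ref{a1}--\ref{a4} hold, and use the MRF prior with $b\ge0$ and $\tau^2\le p^K$. Suppose that, for fixed $\alpha_1>2$ and $\alpha_2>1$,
\[
p^{-K}\le q\le e^{-2b}p^{-\alpha_1},\qquad \alpha_2\log p+2b\min(\Delta,R)\le a\le K\log p .
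\]
If $n\log(1+k\rho^2)\ge C_0k\log p$, then $\pi(\gamma_0,\D_0\mid Y,X)\toP1$.
\end{theorem}

Posterior ratio consistency, and consistency of the posterior mode, follow at once.

\begin{remark}
Theorem \ref{thm:mrf} contains Theorem 4 and Corollary 1 of \citet{CL21} under the following conventions. We read their order conditions on $a$ and $q$ as $a=\alpha_1\log p$ and $q=p^{-\alpha_1}$, since some lower bound on $q$ is indispensable. We take $\alpha_j(\D)-\nu_j(\D)$ to be constant, as in their simulations, and we assume $n\le p^K$. Relative to \eqref{old}, the squares on $d$ and $k$, the factor $d$ in the edge condition and the factor $\log n$ in the coefficient condition are all removed. The interaction parameter may be of order $\log p/\Delta$.
\end{remark}

\subsection{Strong selection consistency at the minimax sample size}

For integers $2\le k\le p$, $1\le m\le k$ and $\Delta\ge3$, let $\Theta=\Theta(k,m,\Delta,\rho,s)$ be the set of pairs $(\beta_0,\Sigma_0)$ that satisfy the bounds listed at the start of this section, the bounds on $\Sigma_0$ in Assumption \ref{a1}, and
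\[
\|\beta_0\|^2\le k\tau^2,\qquad\text{every component of $\gamma_0$ in $G_0$ has at least $m$ vertices.}
\]
The empty support is allowed, and $m=1$ imposes no relation between $\gamma_0$ and $G_0$. Define
\begin{equation}\label{nstar}
n^*=\frac{\log p}{s^2}+k+\frac{\log k}{\rho^2}+\frac{kh}{\log(1+k\rho^2)},\qquad h=\log\Delta+\frac1m\log\frac{ep}{k}.
\end{equation}

\begin{theorem}\label{thm:main}
Use the forest prior with $q=p^{-5}$, $R=\lfloor c_0n\rfloor$, any $\tau\ge1$, and $U$ as in Assumption \ref{a4}. If $C_0n^*\le n\le p^K$, then
\[
\sup_{\Theta}\ \E\{1-\pi(\gamma_0,\D_0\mid Y,X)\}\to0 .
\]
\end{theorem}

The prior does not depend on $k,m,\Delta,\rho$ or $s$, and $\tau$ can be arbitrarily large at no cost. The next theorem shows that no procedure does better in order.

\begin{theorem}\label{thm:lower}
Suppose that $k\Delta\le p$, $8\Delta s^2\le1$ and $\tau\ge3\rho$. There is an absolute constant $c>0$ such that, if $n\le cn^*$, every estimator satisfies
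\[
\sup_\Theta\ \bar P\{(\hat\gamma,\hat\D)\ne(\gamma_0,\D_0)\}\ge1/4 .
\]
This holds even when the noise variance is known.
\end{theorem}

By \eqref{deg}, the restriction on $\Delta s^2$ loses only a constant factor. For $m=1$ and $k\le p^{1-\delta}$ with fixed $\delta>0$, the order of $n^*$ is $s^{-2}\log p+k+k\log p/\log(1+k\rho^2)$. So Theorem \ref{thm:mrf} is optimal for unstructured supports. At the other extreme, if $\Delta$ is bounded and $m\ge\log p$, then
\[
n^*\asymp\frac{\log p}{s^2}+k+\frac{\log k}{\rho^2}.
\]
Joint selection is then possible with $k$ proportional to $n$ and $\rho^2$ of order $\log n/n$, even when $\log p$ is proportional to $n$. If instead $k$ and $m$ are of order $\log p$, the critical value of $n\rho^2$ falls from $\log p$ to $\log\log p$.

The same posterior can also use one strong coefficient to locate a cluster of weak ones.

\begin{corollary}\label{cor}
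Use the prior of Theorem \ref{thm:main}. Let Assumptions \ref{a1} and \ref{a2} hold, with $\Delta\ge1$ and $\|\beta_0\|^2\le K$. Suppose that $n\rho^2\ge C_0\log(k\Delta\log p)$, and that $n\|\beta_{0,\mathcal C}\|^2\ge C_0\log p$ for every component $\mathcal C$ of $\gamma_0$. Then $\pi(\gamma_0,\D_0\mid Y,X)\toP1$.
\end{corollary}

\subsection{Behavior of the MRF posterior when $b$ is large}

One may ask whether a large $b$ gives the same benefit without changing the prior. Part (i) below shows a gain when the network is a forest and whole pathways are active, as in the first two simulation scenarios of \citet{CL21}. Part (ii) shows that there is no gain in general.

\begin{theorem}\label{thm:b}
Use the MRF prior.
\begin{enumerate}
\item[(i)] Let Assumptions \ref{a1}--\ref{a4} hold. Suppose that $G_0$ is a forest and that $\gamma_0$ is a union of connected components of $G_0$, each with at least $m$ vertices. Take $b=2\log p$, $a=2b+3\log n$, $q=p^{-7}$ and $\tau^2\le n^K$. If
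\[
n\log(1+k\rho^2)\ge C_0k(\log n+m^{-1}\log p),
\]
then $\pi(\gamma_0,\D_0\mid Y,X)\toP1$.
\item[(ii)] Let $\sigma$ be known, $p\to\infty$ and $\log p\le c_0n$. Let $m\ge2$ and $2m+1<\min(R,n/2,p/2)$. Let $D_0=I$, and let $\D_0$ consist of a path on $\{1,\dots,2m+1\}$ with weights $s\le1/2$, all other vertices being isolated. Let $\beta_0$ equal $\rho$ on the path, except at its middle vertex, and zero elsewhere. If $n\rho^2\le c_0\log p$, then for any sequences $a$, $b$, $q$ and $\tau\ge1$,
\[
\bar P\{\pi(\gamma_0,\D_0\mid Y,X)\le1/2\}\to1 .
\]
\end{enumerate}
\end{theorem}

The example in (ii) has two clusters of size $m$. Taking $m$ of order $\log p$, the MRF posterior needs $n\rho^2$ of order $\log p$, while the forest posterior needs only order $\log\log p$.

\section{Discussion}\label{sec:disc}

We have identified the sample size needed to select the variables and their DAG together, and a posterior that attains it adaptively. In the signal condition, the network replaces $\log p$ by $\log(k\Delta)+m^{-1}\log p$. Learning the network adds only the term $s^{-2}\log p$, which is needed to recover the DAG in any case.

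Several limitations remain. The bounds match in order only, and the lower bound is for the least favorable graphs of a given degree. The ordering is assumed known, and the hyperparameters $c_0$ and $K_1$ depend on $\epsilon_0$. Our results are statistical: we give no efficient algorithm for the forest posterior and report no simulations.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

Below, $C$ and $c$ are positive constants that may change from line to line. They depend on the fixed quantities of Section \ref{sec:results}, but not on $c_0$, $K_1$ or $C_0$. We take $n$, and hence $p$, sufficiently large. We repeatedly use
\begin{equation}\label{frac}
\min\Big(1,\sum_ix_i\Big)\le\sum_ix_i^u\qquad(x_i\ge0,\ 0<u\le1).
\end{equation}
Bounding fractional powers of posterior odds is a classical device; see \citet{WH01}. In the proofs, $X_i$ denotes the $i$th column of $X$.

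\section{Proof of Lemma \ref{lem:w}}

We first show that
\begin{equation}\label{mass}
\sum_{|F|=M}v_G(F)\le2^{-M}.
\end{equation}
There are at most $4^M$ unlabeled ordered forests with $M$ nodes. In each one, label the roots uniformly from $\{1,\dots,p\}$, and label every other node uniformly among the neighbors of its predecessor's label. A rooted forest $F$ arises from at least $r(F)!$ pairs of a shape and a labeling, each having probability $p^{-r(F)}\prod_j1/\deg_G(j^-)$. This gives \eqref{mass}. The same encoding shows that a graph of maximal degree at most $\Delta\ge1$ has at most $p(4\Delta)^M$ connected sets of size $M$.

(i) Exchange the sums over $B$ and $F$, and use
\[
\binom{|F|-|I|}{\ell}\Big/\binom{|F|}{|I|+\ell}=\binom{|I|+\ell}{\ell}\Big/\binom{|F|}{|I|}\qquad(|F|\ge|I|+\ell).
\]

(ii) Put $I=S\setminus A$, $N=|S|$ and $j=|A|$. A spanning forest of $S$ with $g$ roots shows that
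\[
w_G(I)\ge2^{-N}(8\Delta)^{-N}g!\,p^{-g}\ge e^{-H}.
\]
By \eqref{mass}, forests with $|F|>2H+2$ have total weight at most $4^{-H}/2$. Hence forests with $|F|\le2H+2$ contribute at least half of $w_G(I)$.

Extend each such forest $F$, with $V(F)\supset I$, to a forest $F'$ on $V(F)\cup A$ as follows. If a missing vertex of $S$ is adjacent to a vertex of $S$ already present, attach it there. Otherwise make a missing vertex a new root. A new root is needed only once for each component of $S$ disjoint from $V(F)$, so there are $g'\le g_A$ new roots. Since $x\log(ep/x)$ increases on $(0,p]$,
\[
v_G(F')/v_G(F)\ge(8\Delta)^{-j}g'!\,p^{-g'}\ge(8\Delta)^{-j}(ep/g_A)^{-g_A}.
\]
Next, $N!/(N-j)!\ge(N/e)^j$ and $2H+2+N\le4H$, so
\[
\binom{|F'|}{N}\le\binom{|F|+j}{N}=\binom{|F|}{N-j}\prod_{i=1}^j\frac{|F|+i}{N-j+i}\le\binom{|F|}{|I|}\Big(\frac{4eH}{N}\Big)^j .
\]
The forest $F$ is determined by $F'$ and the set $A\setminus V(F)$. Thus $F\mapsto F'$ is at most $2^j$-to-one, and summing proves (ii).

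(iii) Let $G'$ be $G$ with one more edge. In a forest of $G$, a vertex $i$ is the predecessor of at most $\deg_G(i)$ vertices. Hence $e^{-2}\le v_{G'}(F)/v_G(F)\le1$, which gives the lower bound. If a forest $F$ of $G'$ uses the new edge, delete that edge and make its detached endpoint a root. The result $F^-$ is a forest of $G$ with the same vertices, and $v_{G'}(F)\le p\,v_G(F^-)$. Each $F^-$ arises at most twice, so $w_{G'}\le(1+2p)w_G$. \qed

\section{A moment bound for Bayes factors}\label{sec:key}

We treat the response and the nodes of the DAG together. Consider a regression $y=X\beta+\epsilon$ with standard Gaussian noise and support $S$. Append nonrandom rows to $X$ and $y$ to obtain $\tilde X$ and $\tilde y$, and write
\[
\tilde\epsilon=\tilde y-\tilde X\beta=(\epsilon,0)+z ,
\]
where $z$ is nonrandom and vanishes in its first $n$ coordinates. There are two cases.

\emph{Case Y.} Here $y=Y$ and $\beta=\beta_0$. Append $\tau^{-1}I_p$ to $X$ and zeros to $y$. If $\sigma$ is unknown, append one more row, equal to zero in $\tilde X$ and to $\sqrt{2b_0}$ in $\tilde y$, and put $n'=n+2a_0$.

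\emph{Case D.} For a node $j$, append $U^{1/2}$ to the data matrix. Let $\tilde X$ consist of the columns with index larger than $j$, and let $\tilde y$ be column $j$ divided by $(D_0)_{jj}^{1/2}$. This is an unknown-variance case with $n'=n+\alpha_0-2$. Here $S=pa_j(\D_0)$, $\|\beta\|^2\le C$ and $\|z\|^2\le C$, and the nonzero entries of $\beta$ have square at least $\epsilon_0s^2$.

Let $P_T$ be the projection on the columns of $\tilde X_T$, and put $r_T=\|(I-P_T)\tilde y\|^2$. Define
\[
\Lambda_T=\Big(n^{|T|-|S|}\frac{\det\tilde X_S^T\tilde X_S}{\det\tilde X_T^T\tilde X_T}\Big)^{1/2}\times
\begin{cases}e^{(r_S-r_T)/2},&\text{known variance},\\ (r_S/r_T)^{n'/2},&\text{unknown variance}.\end{cases}
\]
For a competing model $T$ we always write
\[
I=S\cap T,\qquad J=S\cup T,\qquad A=S\setminus T,\qquad B=T\setminus S .
\]
The identity matrix will appear only in expressions such as $I-P_T$. In Case Y with the untruncated Gaussian slab, direct integration gives
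\begin{equation}\label{bfY}
f_T/f_S=(n\tau^2)^{(|A|-|B|)/2}\Lambda_T .
\end{equation}
In Case D, equation \eqref{node} and Assumption \ref{a4} give, for $T\ne S$,
\begin{equation}\label{bfD}
\varphi_j(T)/\varphi_j(S)\le C^{|A|+|B|}n^{|A|/2}\Lambda_T .
\end{equation}
In Case Y, let $\Pi_T(\kappa)$ be the posterior probability, in model $T$ with the untruncated slab, that all coefficients in $T$ have magnitude at least $\kappa\sigma$. In Case D we take $\kappa=0$ and $\Pi_T(0)=1$.

Let $\ev$ be the event that all columns of $X$ have squared norm at most $2n/\epsilon_0$, and that $\|\epsilon\|^2\le2n$ in all $p+1$ regressions. Then $\bar P(\ev^c)\le(2p+1)e^{-n/8}\to0$. On $\ev$ we have $\|\tilde X_i\|^2\le Cn$ and $\|\tilde\epsilon\|^2\le4n$.

We use one result from random matrix theory. If $\Xi$ is an $n\times j$ standard Gaussian matrix with $2\le j\le n$, and $\Xi^\dagger$ is its pseudoinverse, then
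\[
P(\|\Xi^\dagger\|_{\rm op}\ge t)\le\Big\{\frac{e\sqrt n}{(n-j+1)t}\Big\}^{n-j+1}\qquad(t>0);
\]
see \citet{CD05} and \citet[Proposition A.3]{HMT11}. Since $4e^2<30$, for $n\ge4$ and $j\le n/2$ it follows that
\begin{equation}\label{small}
P\{\eig(\Xi^T\Xi)\le ny/30\}\le y^{n/4}\qquad(0<y\le1).
\end{equation}
The case $j=1$ is covered by adding a column.

\begin{lemma}\label{lem:key}
Fix $u\in(0,1)$ and let Assumptions \ref{a1}, \ref{a3} and \ref{a4} hold. In both cases, for all $T\ne S$ with $|T|\le c_0n$ and all admissible $\kappa\ge0$,
\[
\E\big[\Ind_\ev\{\Lambda_T\Pi_T(\kappa)\}^u\big]\le C^{|A|+|B|}\big(1+\|\beta_A\|^2+|B|\kappa^2\big)^{-cn}.
\]
The constants $C$ and $c$, and the required smallness of $c_0$, may depend on $u$.
\end{lemma}

The lemma needs no eigenvalue bound that is uniform over models. This is why $k\log p$ may exceed $n$.

\begin{proof}
Choose $\eta\in(0,1/11]$ such that $u'=u(1+11\eta)$ satisfies $(1+\eta)u'\le1-2\eta$. Take $c_0\le\eta/4$. Put
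\[
\ell=|A|+|B|,\qquad x=\|\beta_A\|^2+|B|\kappa^2,\qquad\mu=\eig(X_J^TX_J),\qquad Z=\|P_Jz\|^2 .
\]
In Case D, $Z\le C$. In Case Y, $\tilde X_J^Tz=-\beta_J/\tau^2$, so $Z\le\|\beta\|^2/(\tau^2+\tau^4\mu)$. Thus in both cases
\begin{equation}\label{Z}
Z\le C+\min(c_0n,\,n/\mu).
\end{equation}

\emph{Step 1: the likelihood.} Let $P=P_J-P_I$, a projection of rank $\ell$. Put $Q=r_J$ and $W=\|P\tilde\epsilon\|^2$. Then
\[
r_S=\|(I-P_S)\tilde\epsilon\|^2\le Q+W .
\]
For $\theta\in\mathbb R^B$, let $\psi(\theta)=P(\tilde X_B\theta-\tilde X_A\beta_A)$. This vector is $\tilde X_J$ times a vector with blocks $\theta$ on $B$ and $-\beta_A$ on $A$. Hence $\|\psi(\theta)\|^2\ge\mu(\|\beta_A\|^2+\|\theta\|^2)$. Minimizing first over the coefficients in $I$ gives
\[
r_T=Q+W',\qquad W'=\min_\theta\|P\tilde\epsilon-\psi(\theta)\|^2 .
\]
If $\hat\theta$ is the minimizer, then
\begin{equation}\label{sep}
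\mu\|\beta_A\|^2\le\|\psi(\hat\theta)\|^2\le2(W+W').
\end{equation}
For known variance, put $\omega=W/2$ and $\omega'=W'/2$. For unknown variance, put $\omega=\frac{n'}2\log(1+W/Q)$ and $\omega'=\frac{n'}2\log(1+W'/Q)$. Relative to $\det\tilde X_I^T\tilde X_I$, the determinant for $S$ is at most $(Cn)^{|A|}$ on $\ev$, and the determinant for $T$ is at least $\mu^{|B|}$. Also $Q\le4n$ on $\ev$. Therefore, on $\ev$,
\begin{equation}\label{step1}
\Lambda_T\le C^{|A|}(n/\mu)^{|B|/2}e^{\omega-\omega'},\qquad
\omega+\omega'\ge\frac n2\log\Big(1+\frac{\mu\|\beta_A\|^2}{8n}\Big).
\end{equation}

\emph{Step 2: the truncation.} We claim that
\begin{equation}\label{step2}
\Pi_T(\kappa)\le2^{|B|}e^{10\eta(\omega+\omega')}(1+\mu|B|\kappa^2/n)^{-\eta n}.
\end{equation}
This is trivial if $|B|\kappa=0$. Otherwise let $\theta$ be the block on $B$ of a posterior draw in model $T$. Then $\|\psi(\theta)-\psi(\hat\theta)\|^2/\sigma^2$ is a $\chi^2_{|B|}$ variable independent of $\sigma$. By \eqref{sep}, the event defining $\Pi_T(\kappa)$ implies
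\[
\mu|B|\kappa^2\le2\chi^2_{|B|}+4(W+W')/\sigma^2 .
\]
For known variance, Chernoff's bound with parameter $\eta$ gives \eqref{step2}.

For unknown variance, the posterior law of $(Q+W')/\sigma^2$ is $\chi^2_{n'}$. Put
\[
\Gamma=(1+W/Q)(1+W'/Q)=e^{2(\omega+\omega')/n'},
\]
so that $(W+W')/(Q+W')\le\Gamma-1$. Chernoff's bound with parameter $\eta/\Gamma$ gives
\[
\Pi_T(\kappa)\le2^{|B|}\{1-8\eta(1-\Gamma^{-1})\}^{-n'/2}\exp(-\eta\mu|B|\kappa^2/\Gamma).
\]
By concavity, $\Gamma^{-8\eta}\le1-8\eta(1-\Gamma^{-1})$, so the middle factor is at most $\Gamma^{4\eta n'}$. The last factor is at most $\Gamma^{\eta n}(1+\mu|B|\kappa^2/n)^{-\eta n}$. This proves \eqref{step2}.

Combining \eqref{step1} and \eqref{step2}, and using $11\eta\le1$, we obtain on $\ev$
\begin{equation}\label{comb}
\Lambda_T\Pi_T(\kappa)\le C^\ell(n/\mu)^{|B|/2}e^{(1+11\eta)\omega}\{1+\mu x/(8n)\}^{-\eta n/2}.
\end{equation}

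\emph{Step 3: averaging over the noise.} Put $Z'=(1+\eta^{-1})Z$ and $W_0=\|P(\epsilon,0)\|^2$, so that $W\le(1+\eta)W_0+Z'$. Given $X$, the variable $W_0$ is stochastically smaller than $\chi^2_\ell$. We claim that
\begin{equation}\label{step3}
\E(e^{u'\omega}\mid X)\le\eta^{-\ell}e^{Z'/2}.
\end{equation}
For known variance this follows from the chi-square moment generating function.

For unknown variance, let $Q_0\le Q$ be the ordinary residual sum of squares of $y$ on $X_J$. It is $\chi^2_N$ with $N=n-|J|$. It is independent of $W_0$, because $W_0$ depends on $\epsilon$ only through $X_J^T\epsilon$. We may therefore replace $W_0$ by an independent $W_1\sim\chi^2_{2\ell}$. Now
\[
1+\frac{(1+\eta)W_1+Z'}{Q_0}\le\Big(1+\frac{W_1}{Q_0}\Big)^{1+\eta}\Big(1+\frac{Z'}{Q_0+W_1}\Big),
\]
and the two factors on the right are independent. Put $t=u'n'/2$. Our choices of $\eta$ and $c_0$ give $(1+\eta)t\le(1-\eta)N/2$. The moments of the beta distribution yield
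\[
\E\Big(1+\frac{W_1}{Q_0}\Big)^{(1+\eta)t}=\prod_{i=0}^{\ell-1}\frac{N/2+i}{N/2-(1+\eta)t+i}\le\eta^{-\ell}.
\]
The sum $Q_0+W_1$ has density proportional to $y^\nu e^{-y/2}$, with $\nu=N/2+\ell-1\ge t$. Since
\[
\int_0^\infty(1+Z'/y)^ty^\nu e^{-y/2}\,dy\le\int_0^\infty(y+Z')^\nu e^{-y/2}\,dy\le e^{Z'/2}\int_0^\infty y^\nu e^{-y/2}\,dy,
\]
the second factor contributes at most $e^{Z'/2}$. This proves \eqref{step3}.

\emph{Step 4: averaging over the design.} Put $\zeta=\frac n4\max[0,\log\{\epsilon_0n/(30\mu)\}]$. Then $\mu\ge(\epsilon_0n/30)e^{-4\zeta/n}$, and \eqref{small} gives $\bar P(\zeta>t)\le e^{-t}$. Since $|B|\le n/8$ and $2u\eta\le1/4$,
\[
(n/\mu)^{u|B|/2}\le C^{|B|}e^{\zeta/4},\qquad
\{1+\mu x/(8n)\}^{-u\eta n/2}\le e^{\zeta/4}(1+x)^{-cn}.
\]
The second bound also uses $1+\delta x\ge(1+x)^\delta$ for $0<\delta\le1$. By \eqref{Z}, $Z'\le C$ when $\zeta\le n$. When $\zeta>n$, we have $Z'/2\le C+(1+\eta^{-1})c_0n/2\le C+\zeta/4$. Thus $e^{Z'/2}\le Ce^{\zeta/4}$ always. Raise \eqref{comb} to the power $u$, apply \eqref{step3}, and use $\E e^{3\zeta/4}\le4$.
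\end{proof}

\section{Proofs of Theorems \ref{thm:dag} and \ref{thm:mrf}}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
If $\D$ and $\D_0$ differ in $N$ edges, then $\pi(\gamma\mid\D)\le\lambda^N\pi(\gamma\mid\D_0)$ for all $\gamma$. Summing \eqref{post} over $\gamma$, and then over $\D$, gives
\[
\sum_{\D\ne\D_0}\frac{\pi(\D\mid Y,X)}{\pi(\D_0\mid Y,X)}\le\prod_j(1+O_j)-1,\qquad
O_j=\sum_{T\ne S}\lambda^{|A|+|B|}\Big(\frac q{1-q}\Big)^{|B|-|A|}\frac{\varphi_j(T)}{\varphi_j(S)}.
\]
Here $S=pa_j(\D_0)$, and $T$ ranges over parent sets of size less than $R$. Hence $1-\pi(\D_0\mid Y,X)\le2\min(1,\sum_jO_j)$.

Fix $u\in(2/\alpha_1,1)$. Since $\|\beta\|^2\le C$ in Case D, Assumption \ref{a2} gives
\[
(1+\|\beta_A\|^2)^{-cn}\le e^{-cn|A|s^2}\le p^{-cC_0|A|}.
\]
Also $\lambda$, $q^{-1}$ and $n$ are at most $p^K$. By \eqref{bfD} and Lemma \ref{lem:key}, the $u$th power of the term indexed by $T$ has expectation on $\ev$ at most $(Cp^{-u\alpha_1})^{|B|}p^{-3|A|}$, for large $C_0$. There are at most $p^{i+\ell}$ models with $|A|=i$ and $|B|=\ell$. By \eqref{frac},
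\[
\E[\Ind_\ev\{1-\pi(\D_0\mid Y,X)\}]\le2p\sum_{(i,\ell)\ne(0,0)}p^{-2i}(Cp^{1-u\alpha_1})^\ell=O(p^{-1}+p^{2-u\alpha_1})\to0 .\qedhere
\]
\end{proof}

In view of Theorem \ref{thm:dag}, each remaining consistency statement reduces to showing that $\pi(\gamma_0\mid\D_0,Y,X)\toP1$. From now on we are in Case Y, with $S=\gamma_0$. We write $O_T$ for the posterior odds of $T$ against $S$ given $\D_0$. By concavity,
\begin{equation}\label{conc}
\log(1+j\rho^2)\ge(j/k)\log(1+k\rho^2)\qquad(0\le j\le k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mrf}]
The set $T$ spans at most $|B|\min(\Delta,R)$ more edges than $I$ does. So the prior odds of $T$ against $S$ are at most $p^{K|A|-\alpha_2|B|}$. Fix $u\in(1/\alpha_2,1)$. By \eqref{bfY}, Lemma \ref{lem:key} and \eqref{conc},
\[
\E(\Ind_\ev O_T^u)\le(Cp^{-u\alpha_2})^{|B|}(Cp^{2K-cC_0})^{|A|}.
\]
For large $C_0$, the sum over $T\ne S$ is $O(p^{1-u\alpha_2}+p^{-1})$. Now apply \eqref{frac}.
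\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

Write $w=w_{G_0}$. By \eqref{forest} and \eqref{bfY},
\[
O_T=\frac{w(T)^2}{w(S)^2}\,\Lambda_T\,\frac{\Pi_T(\kappa_{|T|})}{\Pi_S(\kappa_{|S|})}.
\]

\begin{lemma}\label{lem:sum}
Use the forest prior, and let Assumptions \ref{a1}--\ref{a4} hold. If $S\ne\emptyset$, suppose also that $n\rho^2\ge C_1\log(|S|\log p)$, where $C_1$ is large in terms of $K_1$. Then
\[
\E\{1-\pi(S\mid\D_0,Y,X)\}\le o(1)+\sum_{\emptyset\ne A\subset S}C^{|A|}\frac{w(S\setminus A)}{w(S)}(1+\|\beta_A\|^2)^{-cn}.
\]
\end{lemma}

\begin{proof}
We first show that $\Pi_S(\kappa_{|S|})\ge1/2$ with probability tending to one. This is trivial for $S=\emptyset$. Otherwise \eqref{small} gives $\mu=\eig(X_S^TX_S)\ge cn$ with probability tending to one. Given such an $X$, the posterior mean of $\beta_S$ has bias of norm at most $\|\beta_0\|/(\tau^2\mu)\le Cn^{-1/2}$. Its coordinates are Gaussian with variance at most $1/\mu$. Given $\sigma$, each posterior coordinate is Gaussian about that mean, with variance at most $\sigma^2/\mu$. On $\ev$ we have $r_S\le4n$, so $\sigma\le3$ with posterior probability tending to one.

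Union bounds over $S$ now show that, with probability tending to one, the posterior gives mass at least $1/2$ to
\[
\sigma\le3,\qquad\|\beta_S-\beta_{0,S}\|_\infty\le C\sqrt{\log(|S|\log p)/n}.
\]
For large $C_1$ these inequalities imply $\min_{j\in S}|\beta_j|\ge\kappa_{|S|}\sigma$, as required.

On the event $\Pi_S(\kappa_{|S|})\ge1/2$, apply \eqref{frac} and Lemma \ref{lem:key} with $u=1/2$. After decreasing $c$, the model $T=I\cup B$ contributes at most
\[
\frac{w(I\cup B)}{w(S)}\,C^{|A|+|B|}(1+\|\beta_A\|^2)^{-cn}(1+|B|\kappa_{|T|}^2)^{-cn}.
\]
For fixed $A$, Lemma \ref{lem:w}(i) bounds the sum over $|B|=\ell\ge1$ by
\[
C^{|A|}\frac{w(I)}{w(S)}(1+\|\beta_A\|^2)^{-cn}\,t_\ell,\qquad t_\ell=\max_{\ell\le j<R}\binom j\ell C^\ell(1+\ell\kappa_j^2)^{-cn}.
\]
If $\ell\kappa_j^2\le1$, the expression being maximized is at most $\{Cj(j\log p)^{-cK_1/2}\}^\ell$. For large $K_1$ this is at most $(\log p)^{-\ell}$. If $\ell\kappa_j^2>1$, the expression is at most $(2C)^{c_0n}2^{-cn}$. For small $c_0$ this is at most $2^{-cn/2}$. Hence $\sum_{1\le\ell<R}t_\ell\to0$. The models with $A=\emptyset$ contribute $o(1)$, and the others give the stated sum.
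\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to consider an arbitrary sequence of points of $\Theta$. The condition $n\ge C_0n^*$ and \eqref{deg} imply Assumptions \ref{a2} and \ref{a3}. Theorem \ref{thm:dag} applies with $\lambda=9e^4p^2$ and $\alpha_1=5/2$.

Since $\log(1+k\rho^2)\le k\rho^2$, we have $n\rho^2\ge C_0(\log k+h)$. Moreover,
\[
\log\log p\le\log k+k^{-1}\log p\le2\log k+h .
\]
Together with $n\ge C_0(k+\log p)$, this gives
\begin{equation}\label{local}
n\min(\rho^2,1)\ge cC_0\log(k\log p).
\end{equation}
Thus Lemma \ref{lem:sum} applies.

Fix $1\le j\le|S|$ and put $h_j=h+\log(ek/j)$. Note that $m^{-1}\log(epm/j)\le h_j$. If $|A|=j$, then $g_A\le j/m$ and $g\le|S|/m$ in Lemma \ref{lem:w}(ii). Hence $g_A\log(ep/g_A)\le jh_j$ and $H/|S|\le Ch_j$. There are at most $(ek/j)^j$ such sets $A$. Their total contribution in Lemma \ref{lem:sum} is therefore at most
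\begin{equation}\label{layer}
\exp\{Cjh_j-cn\log(1+j\rho^2)\}.
\end{equation}

By \eqref{conc} and the last term of $n^*$, we have $jh\le C_0^{-1}n\log(1+j\rho^2)$. If $j\rho^2\le1$, then $j\log(ek/j)\le CC_0^{-1}nj\rho^2$ by \eqref{local}. If $j\rho^2>1$, then $j\log(ek/j)\le k\le n/C_0$. In both cases $jh_j\le CC_0^{-1}n\log(1+j\rho^2)$. For large $C_0$, the sum of \eqref{layer} over $j$ is at most $k(1+\rho^2)^{-cn/2}$, which tends to zero by \eqref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{a3} holds by \eqref{deg} and $|S|\le K/\rho^2=o(n)$. So Theorem \ref{thm:dag} and Lemma \ref{lem:sum} apply. Since $H/|S|\le C\Delta\log p$, Lemma \ref{lem:w}(ii) gives
\[
w(S\setminus A)/w(S)\le(C\Delta^2\log p)^{|A|}(ep)^{g_A}.
\]
Since $\|\beta_A\|^2\le K$, the hypotheses give
\[
n\log(1+\|\beta_A\|^2)\ge cC_0\{|A|\log(k\Delta\log p)+g_A\log p\}.
\]
For large $C_0$, each term in Lemma \ref{lem:sum} is at most $(k\log p)^{-|A|}$. Their sum is at most $e^{1/\log p}-1\to0$.
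\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We use Fano's inequality in the following form. Suppose that $M\ge3$ distributions have distinct targets, and that each has Kullback--Leibler divergence at most $(\log M)/10$ from a common reference distribution. Then every estimator has maximal error probability at least $0.9-\log2/\log3>1/4$.

In each construction $D_0=I$, every edge has weight $s$, and unused vertices are isolated. The vertices can be labeled so that each has at most two parents. Then $\|L_0-I\|_{\rm op}^2\le2\Delta s^2\le1/4$, so the eigenvalues of $\Sigma_0$ lie in $[4/9,4]$.

Splitting $h$ writes $n^*$ as a sum of five terms. It suffices to prove the claim when $n$ is at most a small multiple of any one of them. Steps (a)--(d) follow the usual ensemble method \citep{WWR10,BH18}.

(a) \emph{The term $s^{-2}\log p$.} Take $\beta_0=0$ and the $p-1$ DAGs whose only edge joins some $j\ge2$ to vertex $1$. Each has divergence $ns^2/2$ from the empty DAG.

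(b) \emph{The term $\rho^{-2}\log k$.} Let $G_0$ be a cycle on $k+1$ vertices. Let $\beta_0$ equal $\rho$ on all of them but one. This gives $k+1$ connected supports of size $k$. Each has divergence at most $2n\rho^2$ from the model with coefficient $\rho$ on the whole cycle.

In (c) and (d), all nonzero coefficients equal $\rho$. The reference keeps the law of $X$ and makes the responses independent of $X$, with law $N(0,1+4k\rho^2)$. The divergence is then at most $\frac n2\log(1+4k\rho^2)\le2n\log(1+k\rho^2)$.

(c) \emph{The term $(k/m)\log(ep/k)/\log(1+k\rho^2)$.} Let $G_0$ consist of $\lfloor p/m\rfloor$ disjoint paths with $m$ vertices each. Let the support be a union of $\lfloor k/m\rfloor$ of them. There are $M\ge\lfloor p/k\rfloor^{\lfloor k/m\rfloor}$ choices. Since $p\ge3k$, we have $M\ge3$ and $\log M\ge c(k/m)\log(ep/k)$.

(d) \emph{The term $k\log\Delta/\log(1+k\rho^2)$.} For $\Delta\le4$, this term is at most $C(k+\rho^{-2}\log k)$ and can be ignored. For $\Delta\ge5$, take a path with $\lceil k/2\rceil$ vertices, and attach $\Delta-2$ leaves to each of $\lfloor k/2\rfloor$ of its vertices. Let the support be the path together with one leaf from each group. There are $(\Delta-2)^{\lfloor k/2\rfloor}$ such supports, all connected and of size $k$.

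(e) \emph{The term $k$.} Let $n\le ck$, so that $k$ is large. Use the cycle of (b), and let $I$ be its vertex set without $1$ and $2$. We compare the supports $I\cup\{1\}$ and $I\cup\{2\}$, with coefficient $\rho$ on the extra vertex. Draw the coefficients in $I$ independently from the density
\[
\phi(t)=\rho^{-1}\cos^2\{\pi(t-2\rho)/(2\rho)\},\qquad\rho\le t\le3\rho .
\]
The resulting parameters belong to $\Theta$.

Apply \eqref{small} with the dimensions interchanged. Except with probability $2^{-(k-1)/4}$, we have $\eig(X_IX_I^T)\ge(k-1)/135$. On that event, $X_1-X_2=X_Iv$ for a vector $v=v(X)$ with $\|v\|^2\le C\|X_1-X_2\|^2/k$. Since
\[
X_I\beta_I+\rho X_1=X_I(\beta_I+\rho v)+\rho X_2,
\]
the total variation distance between the two mixture laws of $Y$ given $X$ is at most that between the laws of $\beta_I$ and $\beta_I+\rho v$.

The derivative of $\sqrt\phi$ has $L^2$ norm $\pi/(2\rho)$. Squared Hellinger distance is subadditive over products, so this distance is at most $\pi\|v\|/2$. As $\E\|X_1-X_2\|^2\le8n$, the total variation distance between the two joint laws is at most $2^{-(k-1)/4}+C\sqrt{n/k}\le1/2$. Every test between them has average error at least $1/4$. \qed

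\section{Proof of Theorem \ref{thm:b}}

(i) Theorem \ref{thm:dag} applies with $\lambda=p^4$ and $\alpha_1=3$. Let $g(\gamma)$ be the number of components of $\gamma$ in $G_0$. In a forest, $\gamma^TG_0\gamma=2\{|\gamma|-g(\gamma)\}$, so the prior weight of $\gamma$ is $n^{-3|\gamma|}p^{-4g(\gamma)}$. No edge leaves $S$, so $g(T)=g(I)+g(B)$. Also $g(S)-g(I)\le|A|/m$. By \eqref{bfY}, Lemma \ref{lem:key} and \eqref{conc}, for large $C_0$,
\[
\E(\Ind_\ev O_T^{1/2})\le(Cn^{-3/2})^{|B|}p^{-2g(B)}(Cn^{K+2}p^{2/m})^{|A|}(1+|A|\rho^2)^{-cn}
\le(Cn^{-3/2})^{|B|}p^{-2g(B)}n^{-2|A|}.
\]
By \eqref{deg}, all degrees are at most $n$, so there are at most $p(4n)^j$ connected sets of size $j$. Decomposing $B$ into its components gives
\[
\sum_{T\ne S}\E(\Ind_\ev O_T^{1/2})\le(1+n^{-2})^n\exp\Big\{p^{-1}\sum_{j\ge1}(4Cn^{-1/2})^j\Big\}-1\to0 .
\]

(ii) Consider the models $T_1=S\setminus\{1\}$, $T_2=S\cup\{m+1\}$ and $T_3=S\cup\{l\}$, where $l$ is an isolated vertex. Their prior odds against $S$ are $e^{a-2b}$, $e^{-a+4b}$ and $e^{-a}$. By \eqref{bfY}, these factors and the powers of $n\tau^2$ cancel in the product
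\[
O_{T_1}^2O_{T_2}O_{T_3}=\Lambda_{T_1}^2\Lambda_{T_2}\Lambda_{T_3}.
\]
The following bounds hold with probability tending to one. We have $\eig(X_S^TX_S)\ge cn$ and $\max_i\|\tilde X_i\|^2\le Cn$. Hence the determinant factor in each $\Lambda_{T_i}$ is at least $c$, and $\Lambda_{T_2}\ge c$.

For $T_1$, use the notation of Section \ref{sec:key}. Here $Z\le\|\beta_0\|^2/(\tau^4\mu)\le C$, so $W=O_P(1)$. Therefore
\[
r_{T_1}-r_S=\|P\tilde y\|^2\le2\rho^2\|\tilde X_1\|^2+2W\le Cn\rho^2+O_P(1).
\]

For $T_3$, let $\hat\epsilon$ be the first $n$ coordinates of $(I-P_S)\tilde y$. Its squared norm is at least the ordinary residual sum of squares of model $S$, and so at least $n/4$. Given $X_S$ and $Y$, the variables $X_l^T\hat\epsilon/\|\hat\epsilon\|$ are independent standard normal as $l$ ranges over the isolated vertices. There are at least $p/2$ of them, so one has square at least $\log p$. For that $l$,
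\[
r_S-r_{T_3}\ge(X_l^T\hat\epsilon)^2/\|\tilde X_l\|^2\ge c\log p .
\]
It follows that
\[
O_{T_1}^2O_{T_2}O_{T_3}\ge\exp\{c\log p-Cn\rho^2-O_P(1)\},
\]
which tends to infinity in probability when $c_0$ is small. So one of the three odds exceeds one, and $\pi(\gamma_0,\D_0\mid Y,X)\le1/2$. \qed

\end{document}
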